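\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\omega}
\newcommand{\An}{\mathcal{A}}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\Pmn}{\mathcal{PF}_{m/n}}
\newcommand{\aSmn}{\widetilde{S}_n^m}
\newcommand{\A}{\mathrm{A}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\alc}{alc}

\title{A maximum principle for rational slope parking functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorsky, Mazin and Vazirani defined two maps, $\An$ and $\PS$, from $m$-stable affine permutations to rational slope parking functions. They proved that $\An$ is a bijection, that $\PS$ is a bijection for $m=kn\pm1$, and that these maps recover the Pak-Stanley labeling and Haglund's map $\zeta$. We give a short self-contained proof of their theorem. The main step is a maximum principle, proved by one pigeonhole argument, which shows that $\PS$ is injective for all coprime $m$ and $n$. It replaces both the theorems on Shi arrangements used in the original proof and the fixed point theory used later by McCammond, Thomas and Williams.
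\end{abstract}

\maketitle

\section{Introduction}

Two classical bijections in the theory of parking functions come from quite different sources. The Pak-Stanley labeling \cite{St98} attaches a parking function to each region of an extended Shi arrangement. Haglund's map $\zeta$ \cite{Hd08} permutes the Dyck paths and connects the two combinatorial formulas for the $q,t$-Catalan numbers.

Gorsky, Mazin and Vazirani \cite{GMV} found a common source for both in the affine symmetric group. For coprime $m$ and $n$ they considered the set $\aSmn$ of affine permutations of period $n$ satisfying $\w(t)<\w(t+m)$ for all $t$, and defined two maps $\An$ and $\PS$ from $\aSmn$ to the set $\Pmn$ of $m/n$-parking functions. The purpose of this note is to give a simple proof of their main result, in the following form.

\begin{theorem}\label{main}
Let $m$ and $n$ be coprime positive integers.
\begin{enumerate}
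\item The map $\An:\aSmn\to\Pmn$ is a bijection.
\item The map $\PS:\aSmn\to\Pmn$ is a bijection. If $m=kn+1$, then every $k$-Shi region contains the alcove of exactly one $\w\in\aSmn$, and the Pak-Stanley label of this region is $\PS_\w$.
\item If $m=n+1$ and both maps are restricted to the minimal length representatives of $S_n\backslash\widetilde S_n$, then $\PS\circ\An^{-1}$ becomes Haglund's $\zeta$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{GMV}, except that there the bijectivity of $\PS$ is proved for $m=kn\pm1$ and conjectured in general. The proof in \cite{GMV} depends on Stanley's theorem that the Pak-Stanley labeling is bijective \cite{St98}, on two theorems of Fishel and Vazirani about extremal alcoves of Shi regions \cite{FV1,FV2}, and on the description of $\zeta$ in \cite{GM}. Newer proofs of Stanley's theorem are due to Mazin \cite{Ma} and to Bernardi and Goregaokar \cite{BG}. For unlabeled rational Dyck paths, $\zeta$ becomes a sweep map \cite{ALW}, which was inverted by Thomas and Williams \cite{TW}; see also \cite{GX}.

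The closest earlier work is that of McCammond, Thomas and Williams \cite{MTW}, who proved the conjecture. They let a parking function act on a chamber in $\R^m$ and identify its preimages under $\PS$ with fixed points. A fixed point exists by Brouwer's theorem and a norm estimate. It is unique because the action does not increase Euclidean distances, so that the fixed set is convex, while a congruence condition bounds the dimension of this set. Nelson \cite{Ne} rephrased the action in terms of invariant subsets of $\Z$ and proved that the inversion algorithm proposed in \cite{GMV} converges.

We keep the encoding of \cite{MTW,Ne}, which is Lemma \ref{generators} below, but work only with integers. An $m$-stable permutation gives a sequence of sorted lists of $m$ numbers, one in each class modulo $m$. Given two permutations with the same image under $\PS$, we look at the classes in which the difference between their lists is largest. This set of classes can only shrink from one list to the next, and after $n$ steps it is translated by $n$. So it contains all classes, and the permutations coincide. This argument, Theorem \ref{injective}, is the main new ingredient. Surjectivity then follows from part (1) by counting, so no existence theorem is needed. The theorems of Stanley and of Fishel and Vazirani come out as consequences. We do not address the non-coprime results of \cite{MTW} or the inversion algorithm.

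Section \ref{tools} fixes the notation and describes the lists. The bijectivity of $\An$ and $\PS$ is proved in Section \ref{bijections}. Sections \ref{shi} and \ref{zeta} identify these maps with the Pak-Stanley labeling and with $\zeta$.

\section{Definitions and tools}\label{tools}

The case $n=1$ is trivial, so we assume $n\ge2$. We write $[n]=\{1,\dots,n\}$.

\subsection{Parking functions and affine permutations}

For a function $f:[n]\to\Z_{\ge0}$, let $P(f)=(p_0,\dots,p_{n-1})$ be the list of its values in weakly increasing order.

\begin{definition}
The function $f$ is an \emph{$m/n$-parking function} if $p_r\le rm/n$ for all $r$. These functions form the finite set $\Pmn$.
\end{definition}

\begin{definition}
The group $\widetilde S_n$ of \emph{affine permutations} consists of the bijections $\w:\Z\to\Z$ such that $\w(t+n)=\w(t)+n$ for all $t$ and $\w(1)+\dots+\w(n)=n(n+1)/2$. The subset $\aSmn$ of \emph{$m$-stable} permutations is defined by the condition $\w(t)<\w(t+m)$ for all $t$.
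\end{definition}

Throughout, $u$ denotes $\w^{-1}$. The two maps of \cite{GMV} are the following.

\begin{definition}
Let $\w\in\aSmn$ and $M_\w=\min\{t:\w(t)>0\}$. For $\alpha\in[n]$ there is a unique way to write
$$u(\alpha)=M_\w+rm-pn,\qquad 0\le r<n,\quad p\in\Z,$$
and we set $\An_\w(\alpha)=p$. For $i\in\Z$ we set
$$\PS_\w(i)=\sharp\{j>i:\ 0<u(i)-u(j)<m\}.$$
The function $\PS_\w$ is $n$-periodic, and we identify it with its restriction to $[n]$.
\end{definition}

\subsection{Generators}

For $\w\in\aSmn$ and $i\in\Z$ put
$$\Delta_i=\{t\in\Z:\w(t)\ge i\}=\{u(i),u(i+1),\dots\}.$$
This set is bounded below and contains all large integers, since $\w(t)-t$ is periodic. By stability it is closed under adding $m$. The least element of $\Delta_i$ in a given class modulo $m$ is called a \emph{generator}. We list the generators as
$$g_i(0)<g_i(1)<\dots<g_i(m-1).$$

\begin{lemma}[cf.\ \cite{MTW,Ne}]\label{generators}
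Let $f=\PS_\w$. Put $e_i(s)=m$ if $s=f(i)$, and $e_i(s)=0$ otherwise. Then for all $i\in\Z$:
\begin{enumerate}
\item[(a)] $g_{i+n}(s)=g_i(s)+n$ for all $s$;
\item[(b)] $0\le f(i)<m$ and $u(i)=g_i(f(i))$;
\item[(c)] the generators of $\Delta_{i+1}$ are, in some order, the numbers $g_i(s)+e_i(s)$, $0\le s<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\Delta_{i+n}=\Delta_i+n$. The number $u(i)$ is a generator of $\Delta_i$, since $\w(u(i)-m)<i$. By definition, $f(i)$ counts the elements of $\Delta_i$ strictly between $u(i)-m$ and $u(i)$. This interval contains one integer from each class other than that of $u(i)$, and this integer lies in $\Delta_i$ exactly when the generator of its class is less than $u(i)$. So $f(i)$ generators are less than $u(i)$, which is (b). Finally, $\Delta_{i+1}=\Delta_i\setminus\{u(i)\}$, so the generator $u(i)$ is replaced by $u(i)+m$ and the others stay. This is (c).
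\end{proof}

\begin{example}\label{example}
Let $n=4$, $m=7$ and $(\w(1),\dots,\w(4))=(0,6,3,1)$, so that $(u(1),\dots,u(4))=(4,-2,3,5)$. In each row below, $u(i)$ is in bold. The last row is the first one plus $4$.
$$
\begin{array}{c|rrrrrrr|c}
i&\multicolumn{7}{c|}{g_i(0),\ \dots,\ g_i(6)}&\PS_\w(i)\\ \hline
1&-2&2&3&\mathbf{4}&6&7&8&3\\
2&\mathbf{-2}&2&3&6&7&8&11&0\\
3&2&\mathbf{3}&5&6&7&8&11&1\\
4&2&\mathbf{5}&6&7&8&10&11&1\\
5&2&6&7&\mathbf{8}&10&11&12&3
\end{array}
$$
\end{example}

\section{The two bijections}\label{bijections}

\subsection{The map $\An$}

This map is a labeled version of Anderson's bijection \cite{An}. We read the values of $\w$ along a progression with difference $m$.

\begin{theorem}\label{anderson}
The map $\An$ is a bijection from $\aSmn$ to $\Pmn$.
\end{theorem}

\begin{proof}
To a pair $(\w,M)\in\widetilde S_n\times\Z$ attach the sequence
\begin{equation}\label{b}
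b_r=\w(M+rm)=\alpha_r+np_r,\qquad 0\le r<n,
\end{equation}
where $\alpha_r\in[n]$ and $p_r\in\Z$. Its terms are distinct modulo $n$. Every sequence of $n$ integers distinct modulo $n$ comes from exactly one pair. Indeed, it defines a bijection $\varphi(rm+jn)=b_r+jn$ of $\Z$, and we must have $\w(t)=\varphi(t-M)$. The sum $\sum_{t=1}^n\varphi(t-M)$ is congruent to $n(n+1)/2$ modulo $n$ and drops by $n$ when $M$ grows by $1$, so exactly one $M$ gives an affine permutation.

It suffices to test stability at the points $M+rm$, so
\begin{equation}\label{stable}
\w\in\aSmn\iff b_0<b_1<\dots<b_{n-1}<b_0+mn.
\end{equation}
The integers less than $M$ are the numbers $M+rm-jn$ with $0\le r<n$ and $j>rm/n$. The value of $\w$ at such a number is positive exactly when $j\le p_r$. Hence
\begin{equation}\label{minimum}
M=\min\{t:\w(t)>0\}\iff p_0\ge0\ \text{ and }\ p_r\le rm/n\ \text{ for all } r.
\end{equation}
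The conditions in \eqref{minimum} give $b_{n-1}\le mn<b_0+mn$, so they imply the last inequality in \eqref{stable}.

Thus the pairs $(\w,M_\w)$ with $\w\in\aSmn$ correspond to the increasing sequences $b$, distinct modulo $n$, with $0\le p_r\le rm/n$. These are exactly the increasing rearrangements of the numbers $\alpha+nf(\alpha)$, $\alpha\in[n]$, for $f\in\Pmn$. The sequence determines $f$ by $f(\alpha_r)=p_r$, and $f=\An_\w$ because \eqref{b} gives $u(\alpha_r)=M_\w+rm-p_rn$.
\end{proof}

In Example \ref{example} one has $M_\w=-2$ and $b=(2,4,9,19)$, so $\An_\w=(2,0,4,0)$.

\subsection{The map $\PS$}

The next lemma is the easy direction of \cite[Theorem 1.1]{MTW} in our setting.

\begin{lemma}\label{parking}
If $\w\in\aSmn$, then $\PS_\w\in\Pmn$.
\end{lemma}

\begin{proof}
Let $f=\PS_\w$ and $P(f)=(p_0,\dots,p_{n-1})$. Fix $r$, put $\ell=p_r<m$, and let $\sigma_i$ be the sum of the $\ell$ smallest generators of $\Delta_i$. By Lemma \ref{generators}(c), $\sigma_{i+1}\le\sigma_i+m$ if $f(i)<\ell$, and $\sigma_{i+1}\le\sigma_i$ otherwise. The first case occurs for at most $r$ values of $i\in[n]$. By Lemma \ref{generators}(a), $\ell n=\sigma_{n+1}-\sigma_1\le rm$.
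\end{proof}

\begin{theorem}\label{injective}
The map $\PS$ is a bijection from $\aSmn$ to $\Pmn$.
\end{theorem}

\begin{proof}
The two sets have the same finite size by Theorem \ref{anderson}, so we only need injectivity. Suppose that $\PS_\w=\PS_{\w'}$, and use primes for the objects attached to $\w'$. The numbers $e_i(s)$ are the same for both permutations. The difference $g_i(s)-g'_i(s)$ is periodic in $i$, so it has a maximum $c$ over all $i$ and $s$. Put
$$T_i=\{g_i(s)\bmod m:\ g_i(s)-g'_i(s)=c\}\subseteq\Z/m\Z.$$

We claim that $T_{i+1}\subseteq T_i$. Let $g_{i+1}(\ell)=a$ and $g'_{i+1}(\ell)=a-c$. By Lemma \ref{generators}(c),
\begin{align*}
g_i(s)+e_i(s)&\ge a&&\text{for $m-\ell$ indices $s$,}\\
g'_i(s)+e_i(s)&\le a-c&&\text{for $\ell+1$ indices $s$.}
\end{align*}
There are only $m$ indices, so some $s$ satisfies both inequalities. Their difference is $g_i(s)-g'_i(s)\ge c$, so by the maximality of $c$ both are equalities. Hence $g_i(s)-g'_i(s)=c$ and $g_i(s)\equiv a\pmod m$, which proves the claim.

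By Lemma \ref{generators}(a) and the claim, $T_i+n=T_{i+n}\subseteq T_i$. Since $n$ generates $\Z/m\Z$, each $T_i$ is either empty or all of $\Z/m\Z$. Some $T_i$ is nonempty. By the claim so are all the earlier ones, and by periodicity so are all the later ones. Therefore $g_i(s)=g'_i(s)+c$ for all $i$ and $s$, and Lemma \ref{generators}(b) gives $u(i)=u'(i)+c$ for all $i$. Summing over $i\in[n]$ yields $c=0$, so $\w=\w'$.
\end{proof}

\begin{remark}
Taking the largest coordinate difference is a standard device for order preserving maps that commute with translations; see \cite{CT}. Coprimality enters through a set of residues invariant under adding $n$, as it does in \cite{MTW}. There the set consists of the residues of all coordinates of one fixed point. Using only the residues at which the maximum is attained is what removes the need for convexity.
\end{remark}

\begin{remark}
Lemma \ref{generators} does not use coprimality. If $\w$ lies in the finite group $S_n$, then $g_1=(1,\dots,m)$, and parts (b) and (c) compute $u(1),\dots,u(n)$ from $\PS_\w$ one at a time. So $\PS$ is injective on $S_n\cap\aSmn$ for all $m$ and $n$, which is \cite[Theorem 1.9]{GMV}.
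\end{remark}

\section{The cases $m=kn\pm1$ and Shi regions}\label{shi}

\subsection{Alcoves and the Pak-Stanley labeling}

Let $V=\{x\in\R^n:x_1+\dots+x_n=0\}$, and extend the coordinates to all integer indices by $x_{a+n}=x_a-1$. Each hyperplane $x_i-x_j=\ell$, with $1\le i<j\le n$ and $\ell\in\Z$, can be written uniquely as
$$H_{a,b}=\{x_a=x_b\},\qquad a\in[n],\quad b>a,\quad b\not\equiv a\pmod n.$$
Namely, it is $H_{i,j-\ell n}$ if $\ell\le0$, and $H_{j,i+\ell n}$ if $\ell>0$.

The components of the complement of all these hyperplanes are the \emph{alcoves}. Sorting the coordinates of a point gives their standard description \cite{Shi}: they are the simplices
$$\A_\w=\{x\in V:\ x_{\w(t)}>x_{\w(t+1)}\text{ for all }t\in\Z\},$$
one for each $\w\in\widetilde S_n$, with walls $x_{\w(t)}=x_{\w(t+1)}$. Thus $H_{a,b}$ separates $\A_\w$ from $\A_\id$ exactly when $u(a)>u(b)$. The number of separating hyperplanes is the \emph{length} of the alcove.

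\begin{definition}
For $k\ge1$, the \emph{$k$-Shi arrangement} consists of the hyperplanes $x_i-x_j=\ell$ with $1\le i<j\le n$ and $-k<\ell\le k$. The \emph{Pak-Stanley label} $\lambda_R:[n]\to\Z_{\ge0}$ of one of its regions $R$ counts those that separate $R$ from $\A_\id$. Each contributes $1$ to $\lambda_R(i)$ if $\ell\le0$, and to $\lambda_R(j)$ if $\ell>0$.\footnote{This is the convention of \cite[Remark 4.3]{GMV} and of the figure that follows it. Exchanging the roles of $i$ and $j$ amounts to applying the symmetry $x\mapsto(-x_n,\dots,-x_1)$ and reading the labels backwards.}
\end{definition}

In other words, the arrangement consists of the $H_{a,b}$ with $b<a+kn$, and $H_{a,b}$ contributes to $\lambda_R(a)$. Let $\alc(\w)$ be the region containing $\A_\w$. Then
\begin{equation}\label{lambda}
\lambda_{\alc(\w)}(a)=\sharp\{b:\ a<b<a+kn,\ u(b)<u(a)\}.
\end{equation}

\subsection{Comparison with $\PS$}

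The count in the following lemma is the one used in \cite[Section 4]{GMV}.

\begin{lemma}\label{compare}
If $m=kn\pm1$ and $\w\in\aSmn$, then $\lambda_{\alc(\w)}=\PS_\w$. In particular, $\alc$ is injective on $\aSmn$.
\end{lemma}

\begin{proof}
For $b>a$ the difference $u(a)-u(b)$ is not $kn$, by periodicity, and not $m$, by stability. So
$$\PS_\w(a)=\sharp\{b>a:\ 0<u(a)-u(b)<kn\}.$$
Fix a class modulo $n$, and let $b_1<\dots<b_N$ be its members with $b>a$ and $u(b)<u(a)$. Formula \eqref{lambda} counts the first $\min(k,N)$ of them, and $\PS_\w(a)$ counts the last $\min(k,N)$. Summing over the classes gives the equality. Injectivity follows from Theorem \ref{injective}.
\end{proof}

\begin{theorem}\label{plus}
For $m=kn+1$, the map $\alc$ is a bijection from $\aSmn$ to the set of $k$-Shi regions, and $\A_\w$ is the unique shortest alcove of $\alc(\w)$ for every $\w\in\aSmn$.
\end{theorem}

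\begin{proof}
By Lemma \ref{compare}, it suffices to show that if $\A_\w$ is a shortest alcove of a region $R$, then $\w$ is $m$-stable. Suppose that $\w(t)>\w(t+m)=\w(t+1)+kn$ for some $t$. Then the wall $x_{\w(t)}=x_{\w(t+1)}$ separates $\A_\w$ from $\A_\id$ and is not in the $k$-Shi arrangement. Crossing it gives a shorter alcove in $R$, a contradiction.
\end{proof}

This proves Theorem \ref{main}(2). It also shows that $\lambda=\PS\circ\alc^{-1}$ is a bijection, which is Stanley's theorem, and recovers the description of shortest alcoves in \cite{FV1}. The companion result of \cite{FV2} is not needed for Theorem \ref{main}, but it follows in the same way.

\begin{theorem}
For $m=kn-1$, the map $\alc$ is a bijection from $\aSmn$ to the set of bounded $k$-Shi regions, and $\A_\w$ is the unique longest alcove of $\alc(\w)$ for every $\w\in\aSmn$.
\end{theorem}

\begin{proof}
Here stability means that $\w(t+1)<\w(t)+kn$ for all $t$. If this fails for some $t$, then the wall $x_{\w(t)}=x_{\w(t+1)}$ is not in the arrangement, and crossing it increases the length. So every longest alcove of a bounded region is $m$-stable.

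By Lemma \ref{compare}, it remains to show that $\alc(\w)$ is bounded for $\w\in\aSmn$. Given $t$, put $a=\w(t)$ and $b=\w(t+1)$, and take the least $j\ge0$ with $b+jn>a$. Then $b+jn<a+kn$, so the hyperplane $x_a=x_{b+jn}$ is in the arrangement. The inequality $x_a>x_{b+jn}=x_b-j$ holds on $\A_\w$, hence on all of $\alc(\w)$. Thus the barycentric coordinates $x_{\w(t)}-x_{\w(t+1)}$, $t\in[n]$, are bounded below on $\alc(\w)$. Their sum is $1$, so the region is bounded.
\end{proof}

\section{Minimal coset representatives and the zeta map}\label{zeta}

The $m$-stable minimal length representatives of $S_n\backslash\widetilde S_n$ form the set
$$\Omega=\{\w\in\aSmn:\ u(1)<u(2)<\dots<u(n)\}.$$
Let $m=n+1$. The lists $P(f)$ for $f\in\Pmn$ are the weakly increasing integer sequences $\pi=(p_0,\dots,p_{n-1})$ with $0\le p_r\le r$. We identify such a sequence with the Dyck path from $(0,0)$ to $(n,n)$ that has $p_r$ east steps before its $(r+1)$st north step. Its \emph{area sequence} is $a_r=r-p_r$.

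\begin{definition}[{\cite[Chapter 3]{Hd08}}]
The path $\zeta(\pi)$ is built in passes $d=0,1,\dots,n$. In pass $d$ one reads $a_0,\dots,a_{n-1}$ from left to right, drawing a north step for each entry equal to $d$ and an east step for each entry equal to $d-1$.
\end{definition}

The proof below views $\zeta$ as sorting steps by level, as in \cite{ALW,GM}.

\begin{theorem}
Let $m=n+1$. The map $\w\mapsto P(\An_\w)$ is a bijection from $\Omega$ to the set of Dyck paths. For $\w\in\Omega$ one has
$$(\PS_\w(1),\dots,\PS_\w(n))=\zeta(P(\An_\w)).$$
\end{theorem}

\begin{proof}
By the proof of Theorem \ref{anderson}, the permutations $\w\in\aSmn$ with $P(\An_\w)=\pi$ correspond to the orderings $\alpha_0,\dots,\alpha_{n-1}$ of $[n]$ in which $\alpha_r<\alpha_{r+1}$ whenever $p_r=p_{r+1}$. They satisfy
$$u(\alpha_r)-M_\w=r(n+1)-p_rn=na_r+r.$$
So $\w\in\Omega$ exactly when the $\alpha_r$ are in the same relative order as the distinct numbers $na_r+r$. This determines one ordering, and it is allowed because $p_r=p_{r+1}$ implies $a_r<a_{r+1}$. The first assertion follows.

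Now let $\w\in\Omega$, and say that position $r$ is read in pass $d$ at time $nd+r$. The north steps of $\zeta(\pi)$ are drawn at the times $na_r+r$, that is, at the times $u(\alpha)-M_\w$ for $\alpha\in[n]$. The east steps are drawn at the times $u(\beta)-M_\w+n$ for $\beta\in[n]$. Since $u(1)<\dots<u(n)$, the number of east steps before the $\alpha$th north step is
$$\sharp\{\beta\in[n]:\ u(\beta+n)<u(\alpha)\}=\sharp\{b:\ \alpha<b<\alpha+n,\ u(b)<u(\alpha)\}.$$
Here we used that only $\beta<\alpha$ contribute on the left, and only $b>n$ on the right. By \eqref{lambda} and Lemma \ref{compare} with $k=1$, this number is $\PS_\w(\alpha)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
For general $m$, the comparison in \cite[Theorem 5.3]{GMV} uses the involution $\w^\star(t)=1-\w(1-t)$, which preserves $\Omega$. For $\w\in\Omega$ and $\alpha\in[n]$, the definition of $\PS$ gives
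$$\PS_{\w^\star}(n+1-\alpha)=\sharp\{j<\alpha:\ 0<u(j)-u(\alpha)<m\}=\sharp\bigl([u(\alpha),u(\alpha)+m]\cap(\Z\setminus\Delta_1)\bigr),$$
since only $j\le0$ can contribute. The right side is the formula defining the map $G$ of \cite{GM}.
\end{remark}

\end{document}
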